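# Sharp bounds for a Minkowski sum in terms of the mixed volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Averkov, Borger and Soprunov that $d$ convex bodies in $\mathbb R^d$ of volume at least $1$ and mixed volume $m$ satisfy $\operatorname{Vol}(K_1+\dots+K_\ell)\le(m+\ell-1)^d$, and we determine all equality cases. For full-dimensional lattice polytopes we find the exact maximum number of lattice points in the Minkowski sum. For irreducible tuples of lattice polytopes, the setting of Esterov's original question, we determine the maximum volume up to an additive error less than $d^d/m$. The conjectured value $(m+d-1)^d$ of this maximum is correct for $d\le3$ and for $m\ge2^d$, but it fails for $m=2$ in every dimension $d\ge4$.

## 1. Introduction

Throughout, $d\ge2$, and $\operatorname{Vol}$ is $d!$ times Lebesgue measure on $\mathbb R^d$. The mixed volume $V$ is normalized by $V(K,\dots,K)=\operatorname{Vol}(K)$, so it takes integer values on lattice polytopes. A *body* is a compact convex set with nonempty interior. We write $\Delta_n=\operatorname{conv}(0,e_1,\dots,e_n)$, $\mathbb N=\{0,1,2,\dots\}$ and $y_+=\max(y,0)$. For a nonnegative vector $\alpha$, $|\alpha|$ is the sum of its entries.

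A tuple $(P_1,\dots,P_d)$ of lattice polytopes in $\mathbb R^d$ is *irreducible* if the sum of any $k$ of them has dimension at least $k+1$, for $1\le k\le d-1$. Its members need not be full-dimensional. Let $b_d(m)$ be the maximum of $\operatorname{Vol}(P_1+\dots+P_d)$ over irreducible tuples of mixed volume $m$.

### Previous results

Esterov [E] proved $b_d(m)\le d^dm^{2^d}$ and asked for a sharper estimate.

For bodies of volume at least $1$ and mixed volume $m$, Averkov, Borger and Soprunov [ABS1] proved
$$\operatorname{Vol}(K_1+\dots+K_d)\le 2^{d(d-1)\binom{\lfloor d/2\rfloor}{2}}\,d^d\,m^d .$$
They deduced that the sum of $d$ full-dimensional lattice polytopes of mixed volume $m$ has $O(m^d)$ lattice points. They conjectured the exact bound $\operatorname{Vol}(K_1+\dots+K_\ell)\le(m+\ell-1)^d$ [ABS1, Conjecture 1.5], and proved it for $\ell=1$ and for $d\le3$.

In [ABS2, §1.2] the same authors conjectured that $b_d(m)=(m+d-1)^d$. This was known for $d=2$, and they verified it by enumeration for $d=3$, $m\le4$.

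Further sharp inequalities between mixed volumes have been found recently [CGLWW, HMWX], but I know of no later improvement of the bounds above.

### New results

**Theorem 1.** *Let $K_1,\dots,K_d\subset\mathbb R^d$ be bodies with mixed volume $m$. Put $v_j=\operatorname{Vol}(K_j)^{1/d}$.*

*(a) For all $x_1,\dots,x_d\ge0$,*
$$\operatorname{Vol}\Big(\sum_jx_jK_j\Big)^{1/d}\le\sum_jx_jv_j+\Big(\frac{m}{v_1\cdots v_d}-1\Big)\max_jx_jv_j .$$

*(b) If all $v_j\ge1$, then for $1\le\ell\le d$,*
$$\operatorname{Vol}(K_1+\dots+K_\ell)\le(m+\ell-1)^d .$$
*Equality holds if and only if, for some body $A$ of volume $1$ and some $i\le\ell$, the body $K_i$ is a translate of $mA$ and every other $K_j$ is a translate of $A$.*

Part (a) is a reverse Brunn–Minkowski inequality. Part (b) proves the conjecture of [ABS1] in full.

**Theorem 2.** *Let $m\ge1$ be an integer, and put*
$$U_k=m^{1-k}(km+d-k)^d,\qquad U=\max_{1\le k\le d-1}U_k .$$
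*Then*
$$U-\frac{d^d}{m}<b_d(m)\le U .$$
*Moreover:*

*(a) $b_d(m)=(m+d-1)^d$ whenever $(2m+d-2)^d\le m(m+d-1)^d$. This holds if $d\le3$, if $m=1$, or if $m\ge2^d$.*

*(b) $b_d(2)>(d+1)^d$ for every $d\ge4$. Hence the conjecture of [ABS2] is false in every dimension $d\ge4$.*

*(c) For $m\ge2$ we have $1-m^{-2}(8/9)^{\lfloor d/2\rfloor}<b_d(m)/U\le1$.*

Thus $b_d(m)/U\to1$ whenever $\max(d,m)\to\infty$. Outside the range in (a), I do not determine $b_d(m)$ exactly.

**Theorem 3.** *If $P_1,\dots,P_d\subset\mathbb R^d$ are full-dimensional lattice polytopes with mixed volume $m$, then*
$$\#\big((P_1+\dots+P_d)\cap\mathbb Z^d\big)\le\binom{m+2d-1}{d}.$$
*Equality holds for $(m\Delta_d,\Delta_d,\dots,\Delta_d)$.*

By the Bernstein–Khovanskii–Kouchnirenko theorem, this is the sharp form of [ABS1, Corollary 1.2]. If generic Laurent polynomials $f_1,\dots,f_d$ with full-dimensional Newton polytopes have $m$ common zeros in $(\mathbb C^*)^d$, then $f_1\cdots f_d$ has at most $\binom{m+2d-1}{d}$ monomials.

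The proofs rest on the following inequality and on a lattice-point version of it.

**Theorem 4.** *For nonempty compact convex sets $K,Q_1,\dots,Q_{d-1}\subset\mathbb R^d$,*
$$\operatorname{Vol}(K)\prod_{j=1}^{d-1}V(Q_j,Q_1,\dots,Q_{d-1})\le V(K,Q_1,\dots,Q_{d-1})^d .$$

When all $Q_j$ coincide, this is Minkowski's first inequality. The case $d=3$ appears in [CGLWW]. I have not seen the general case stated.

The proof filters the sections of a line bundle by their orders of vanishing along a flag. This is the standard device behind Newton–Okounkov bodies [KK, LM]. Flags of complete intersections were used by Jow [J], and by Jiang and Li [JL] for the reverse Khovanskii–Teissier inequality.

### Classical facts

Besides multilinearity and continuity of $V$, we use the following facts from [S].

* **Positivity.** $V(K_1,\dots,K_d)>0$ if and only if the sum of any $k$ of the sets has dimension at least $k$, for all $k$.
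* **Aleksandrov–Fenchel.** $V(A,B,\mathcal C)^2\ge V(A,A,\mathcal C)\,V(B,B,\mathcal C)$ for compact convex sets $A,B$ and any $(d-2)$-tuple $\mathcal C$ of such sets.
* **Brunn–Minkowski.** For bodies, $\operatorname{Vol}(A+B)^{1/d}\ge\operatorname{Vol}(A)^{1/d}+\operatorname{Vol}(B)^{1/d}$, with equality if and only if $B$ is a translate of a positive multiple of $A$.

## 2. The basic inequality

**Proposition 5.** *Let $P,Q_1,\dots,Q_{d-1}\subset\mathbb R^d$ be full-dimensional lattice polytopes. Put $c=V(P,Q_1,\dots,Q_{d-1})$ and $c_j=V(Q_j,Q_1,\dots,Q_{d-1})$. Then*
$$\#(P\cap\mathbb Z^d)\le\sum_{\alpha\in\mathbb N^{d-1}}\Big(1+c-\sum_jc_j\alpha_j\Big)_+ .\tag{1}$$

*Proof.* We use two standard results.

1. There is a smooth complex projective toric variety $X$ of dimension $d$ whose fan refines the normal fans of all the given polytopes. Each of these polytopes $R$ defines a globally generated line bundle $L_R$ with $h^0(X,L_R)=\#(R\cap\mathbb Z^d)$. The intersection numbers of these bundles are the normalized mixed volumes of the polytopes [F, §§2.6, 3.4, 5.4].
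2. (Bertini.) Let $Y$ be a smooth irreducible complex projective variety of dimension $n\ge2$, and let $L$ be a globally generated line bundle with $L^n>0$. Then the zero scheme of a general section of $L$ is a smooth irreducible divisor [H, III.10.9], [L, Theorem 3.3.1].

Write $L_j=L_{Q_j}$, and use additive notation for line bundles. We construct smooth irreducible varieties
$$X=Y_0\supset Y_1\supset\dots\supset Y_{d-1}=C,$$
where $Y_j$ is the zero scheme of a general section of $L_j|_{Y_{j-1}}$. Bertini's theorem applies at each step, because $\dim Y_{j-1}\ge2$ and the top self-intersection number of $L_j$ on $Y_{j-1}$ is
$$V(Q_1,\dots,Q_{j-1},Q_j,\dots,Q_j)>0 .$$
The last variety $C$ is a curve, with $\deg L_P|_C=c$ and $\deg L_j|_C=c_j$.

Let $M$ be any line bundle on $X$. The sections of $M|_{Y_{j-1}}$ vanishing to order at least $n$ along $Y_j$ form a subspace isomorphic to $H^0(Y_{j-1},M-nL_j)$. These finite-dimensional subspaces decrease and have zero intersection, so they are eventually zero. By restriction to $Y_j$, the $n$-th successive quotient embeds in $H^0(Y_j,M-nL_j)$. Hence
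$$h^0(Y_{j-1},M)\le\sum_{n\ge0}h^0(Y_j,M-nL_j).$$
Applying this for $j=1,\dots,d-1$ gives
$$h^0(X,L_P)\le\sum_{\alpha\in\mathbb N^{d-1}}h^0\Big(C,\;L_P-\sum_j\alpha_jL_j\Big).$$
A line bundle of degree $e$ on a smooth irreducible projective curve has at most $(1+e)_+$ linearly independent sections. This proves (1). ∎

*Proof of Theorem 4.* The right side of (1) is the number of lattice points in the simplex
$$T=\Big\{(y_0,\dots,y_{d-1})\in\mathbb R_{\ge0}^d:\ y_0+\sum_jc_jy_j\le c\Big\}.$$
Replacing $P$ by $nP$ replaces $T$ by $nT$. Dividing by $n^d$ and letting $n\to\infty$, we obtain
$$\operatorname{Vol}(P)\le\operatorname{Vol}(T)=\frac{c^d}{c_1\cdots c_{d-1}} .$$
This is Theorem 4 for full-dimensional lattice polytopes. Both sides of the inequality in Theorem 4 are homogeneous of degree $d$ in each of $K,Q_1,\dots,Q_{d-1}$, so it holds for full-dimensional rational polytopes. The general case follows by approximation. ∎

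The following notation is used in the rest of the paper. For a tuple $(K_1,\dots,K_d)$ of mixed volume $m$, put
$$f(x)=\operatorname{Vol}\Big(\sum_jx_jK_j\Big),\qquad a_{ji}=V(K_1,\dots,K_{i-1},K_j,K_{i+1},\dots,K_d).$$
Thus $a_{ji}$ is the mixed volume obtained by replacing $K_i$ with $K_j$. We have $a_{ii}=m$, and Aleksandrov–Fenchel gives $a_{ij}a_{ji}\le m^2$.

Suppose that all $a_{ji}$ are positive. Apply Theorem 4 to $K=\sum_j x_jK_j$ and the sets $(K_j)_{j\ne i}$. For every $i$ and every $x\in\mathbb R^d_{\ge0}$, this gives
$$f(x)\le m\,\frac{\big(\sum_ja_{ji}x_j\big)^d}{\prod_ja_{ji}} .\tag{2}$$

## 3. Proof of Theorem 1

Since the $K_j$ are bodies, all $a_{ji}$ are positive. Fix any index $i$ and define
$$\beta=\Big(\prod_{j\ne i}a_{ji}\Big)^{1/d},\qquad\tau_j=\frac{a_{ji}}{\beta}\quad(1\le j\le d).\tag{3}$$
Then
$$f(x)^{1/d}\le\sum_j\tau_jx_j,\qquad\tau_j\ge v_j,\qquad\prod_j\tau_j=m,\qquad\prod_{j\ne i}\tau_j=\beta .\tag{4}$$
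The first relation is (2), the second is its special case $x=e_j$, and the last two follow from (3).

For real numbers $r_j\ge1$, expanding $\prod_j(1+(r_j-1))$ shows that
$$\sum_j(r_j-1)\le\prod_jr_j-1,\tag{5}$$
with equality if and only if at most one $r_j$ exceeds $1$.

**(a)** Take $r_j=\tau_j/v_j$. Then
$$\sum_j\tau_jx_j\le\sum_jx_jv_j+\Big(\max_jx_jv_j\Big)\sum_j(r_j-1),$$
and (4) and (5) give the claim.

**(b)** Now all $\tau_j\ge1$. Put $S=K_1+\dots+K_\ell$. By (4) and (5),
$$\operatorname{Vol}(S)^{1/d}\le\sum_{j\le\ell}\tau_j\le\ell+\sum_{j=1}^d(\tau_j-1)\le m+\ell-1 .$$

Suppose that equality holds. After permuting the first $\ell$ bodies, we have $\tau=(m,1,\dots,1)$. For each $j\ge2$, (4) then gives $v_j=1$ and
$$\operatorname{Vol}(S+K_j)^{1/d}\le m+\ell=\operatorname{Vol}(S)^{1/d}+\operatorname{Vol}(K_j)^{1/d}.$$
By the equality case of Brunn–Minkowski, $K_j$ is a translate of $A=S/(m+\ell-1)$, which has volume $1$. Consequently $K_1+(\ell-1)A$ is a translate of $(m+\ell-1)A$. Subtracting support functions shows that $K_1$ is a translate of $mA$. The converse is immediate. ∎

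*Remark.* Taking $x_j=1/\tau_j$ in (4) recovers Gurvits's inequality [G],
$$\inf_{x>0}\frac{f(x)}{x_1\cdots x_d}\le d^dm .$$
Conversely, Gurvits's inequality yields some vector $\tau$ satisfying the first three relations in (4): take the tangent plane of the concave function $f^{1/d}$ at a minimizer and scale it up. This gives another route to Theorem 1. The proofs of Theorems 2 and 3 use the explicit coefficients in (1) and (2).

## 4. Proof of Theorem 2

### The upper bound

Let $(P_1,\dots,P_d)$ be an irreducible tuple of lattice polytopes with mixed volume $m$.

**Step 1: all $a_{ji}\ge1$.** This is clear for $j=i$. For $j\ne i$, any $s\ge1$ entries of the tuple defining $a_{ji}$ involve a nonempty set $J$ of indices with $|J|\ge s-1$ and $i\notin J$. By irreducibility, their sum has dimension at least $|J|+1\ge s$. So $a_{ji}$ is a positive integer.

**Step 2: choice of weights.** The matrix $s_{ji}=\frac12\ln(a_{ji}/a_{ij})$ is skew-symmetric, so the zero-sum game it defines has value $0$. By von Neumann's minimax theorem, there are $w_i\ge0$ with $\sum_iw_i=1$ and $\sum_is_{ji}w_i\le0$ for every $j$. Put
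$$t_j=\prod_ia_{ji}^{\,w_i}.$$
Since $a_{ij}a_{ji}\le m^2$, we have $\ln(a_{ji}/m)\le s_{ji}$. Together with Step 1, this gives
$$1\le t_j\le m\qquad\text{for all }j.$$

**Step 3: averaging the inequalities (2).** Define vectors $x^{(i)}$ by $x^{(i)}_j=t_j/a_{ji}$. Then $\prod_i(x_j^{(i)})^{w_i}=1$ for every $j$. The polynomial $f$ has nonnegative coefficients, so Hölder's inequality and (2) give
$$f(1,\dots,1)\le\prod_if(x^{(i)})^{w_i}\le m\,\frac{(t_1+\dots+t_d)^d}{t_1\cdots t_d}.$$
The logarithm of the right side is convex in $(\ln t_1,\dots,\ln t_d)$. Its maximum over $[1,m]^d$ is therefore attained at a vertex. At a vertex with $k$ coordinates equal to $m$ and the others equal to $1$, the right side is $U_k$. Finally, $U_0=U_d=md^d\le U_1$ by the AM–GM inequality. Hence $b_d(m)\le U$.

### The lower bound

Fix $1\le k\le d-1$ and put $n=d-k+1$. In $\mathbb R^d=\mathbb R^n\times\mathbb R^{k-1}$, let
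$$P=\operatorname{conv}(0,me_1,\dots,me_n,e_{n+1},\dots,e_d),\qquad D=\Delta_n\times\{0\}.$$
Consider the tuple of $k$ copies of $P$ and $d-k$ copies of $D$. It is irreducible, because $\dim P=d$ and $\dim D=d-k+1$.

For $s,t\ge0$, the polytope $sP+tD$ projects onto $s\Delta_{k-1}$, and its fibre over $z$ is $(t+m(s-|z|))\Delta_n$. Using
$$\int_{s\Delta_{k-1}}(s-|z|)^q\,dz=\frac{q!\,s^{q+k-1}}{(q+k-1)!},$$
where for $k=1$ the integral means evaluation at the point, we obtain
$$\operatorname{Vol}(sP+tD)=\frac{d!}{n!}\int_{s\Delta_{k-1}}\big(t+m(s-|z|)\big)^n\,dz=\sum_{r=k-1}^d\binom dr m^{r-k+1}s^rt^{d-r}.$$
The term $r=k$ shows that the tuple has mixed volume $m$. Setting $s=k$ and $t=d-k$ gives
$$b_d(m)\ge U_k-\sum_{r=0}^{k-2}\binom dr m^{r-k+1}k^r(d-k)^{d-r}.\tag{6}$$
In the subtracted sum, $m^{r-k+1}\le1/m$. By the binomial theorem, the sum is less than $d^d/m$. Maximizing over $k$ gives $b_d(m)>U-d^d/m$.

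### Parts (a), (b) and (c)

**(a)** The hypothesis says that $U_2\le U_1$. Since $\ln U_k$ is concave in $k$, it follows that $U=U_1=(m+d-1)^d$. This value is attained, by (6) with $k=1$.

The hypothesis is clear for $m=1$. It holds for $m\ge2^d$ because $2m+d-2\le2(m+d-1)$. For $d=2$ and $d=3$ it follows from
$$m(m+1)^2-(2m)^2=m(m-1)^2,\qquad m(m+2)^3-(2m+1)^3=(m-1)^3(m+1).$$

**(b)** Taking $m=k=2$ in (6) gives
$$b_d(2)\ge\tfrac12\big((d+2)^d-(d-2)^d\big).$$
For $d=4$ the right side is $640>625=5^4$. For $d\ge5$, we use $\ln(1+u)\ge2u/(2+u)$ and $1-u\le e^{-u}$ for $u\ge0$ to get
$$\frac{(d+2)^d-(d-2)^d}{(d+1)^d}\ge e^{2d/(2d+3)}-e^{-3d/(d+1)}\ge e^{10/13}-e^{-5/2}>2 .$$

**(c)** Let $k=\lfloor d/2\rfloor$. The number $km+d-k$ is the sum of $2k$ copies of $(m+1)/2$ and $d-2k$ copies of $1$. For $m\ge2$, AM–GM gives
$$U\ge U_k\ge md^d\Big(\frac{(m+1)^2}{4m}\Big)^k\ge md^d\,(9/8)^k .$$
Thus $d^d/m\le m^{-2}(8/9)^k\,U$, which proves (c). ∎

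## 5. Proof of Theorem 3

We apply Proposition 5 with a carefully chosen index $i$. The first lemma makes this choice. Its proof is a variant of the argument for the square inequality in [ABS1], which comes from [S, Lemma 7.4.1].

**Lemma 6.** *Let $K_1,\dots,K_d$ be bodies of mixed volume $m$. Choose $k,i$ so that $a=a_{ki}$ is a smallest entry of the whole matrix $(a_{pq})$. Then $a\le m$, and $a\le a_{ji}\le2m-a$ for all $j$.*

*Proof.* Since $a_{ii}=m$, only the upper bound for $j\ne i$ needs proof. Write
$$\langle A,B\rangle=V\big(A,B,(K_p)_{p\ne i,j}\big),$$
and let $\theta=a/a_{kj}\in(0,1]$. Then $\langle K_k,K_j\rangle=a=\langle K_k,\theta K_i\rangle$.

Apply Aleksandrov–Fenchel to $K_j+tK_k$ and $\theta K_i+tK_k$, where $t>0$. With $r=2ta+t^2\langle K_k,K_k\rangle$, it reads
$$(r+\theta m)^2\ge(r+a_{ji})(r+\theta^2a_{ij}).$$
Letting $t\to\infty$ gives $a_{ji}+\theta^2a_{ij}\le2\theta m$. Therefore
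$$a_{ji}\le2\theta m-\theta^2a\le2m-a,$$
where the last step uses $\theta\le1$ and $a\le m$. ∎

**Lemma 7.** *For real numbers $s\ge1$ and $z$,*
$$s\sum_{n\ge0}(z-ns)_+\le\sum_{n\ge0}(z+s-1-n)_+ .$$

*Proof.* We may assume $z>0$. Put $q=\lceil z/s\rceil$ and $\lambda=qs\ge q$. The left side equals $\lambda z-\lambda^2/2+\lambda s/2$. Since $\int_0^\lambda(t-\lfloor t\rfloor)\,dt\ge q/2$, the right side is at least
$$\int_0^\lambda(z+s-1-\lfloor t\rfloor)\,dt\ge\lambda(z+s-1)-\frac{\lambda^2}2+\frac q2 .$$
This exceeds the left side by $q(s-1)^2/2\ge0$. ∎

*Proof of Theorem 3.* Define
$$G(y)=\sum_{\alpha\in\mathbb N^{d-1}}(y-|\alpha|)_+ .$$
This function is nondecreasing, convex, and affine between consecutive integers. For integers $n\ge1$ we have $G(n)=\binom{n+d-1}{d}$. Let $N$ be the number of lattice points in $P_1+\dots+P_d$. We must show that $N\le G(m+d)$.

Choose $i$ and $a=a_{ki}$ as in Lemma 6, and define $\beta$ and $\tau_j$ by (3). Full-dimensional lattice polytopes have volume at least $1$, so all $\tau_j\ge1$ by (4). In particular, $a=\beta\tau_k\ge\beta\ge1$. Put $\sigma=\sum_{j\ne i}(\tau_j-1)$.

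Apply Proposition 5 to $P=P_1+\dots+P_d$ and the polytopes $(P_j)_{j\ne i}$. This gives
$$N\le\sum_{\alpha\in\mathbb N^{d-1}}\Big(1+m+\sum_{j\ne i}a_{ji}(1-\alpha_j)\Big)_+=\beta\sum_{\alpha\in\mathbb N^{d-1}}\Big(\frac{m+1}\beta+d-1+\sigma-\sum_{j\ne i}\tau_j\alpha_j\Big)_+ .\tag{7}$$
Since $\beta=\prod_{j\ne i}\tau_j$, we can apply Lemma 7 to each variable $\alpha_j$ in turn, with $s=\tau_j$. The result is
$$N\le G\Big(\frac{m+1}\beta+d-1+2\sigma\Big).$$
So $N\le G(m+d)$ whenever
$$2\sigma\le\frac{(m+1)(\beta-1)}{\beta}.\tag{8}$$

**Case 1: $\beta\le(m+1)/2$.** By (5) we have $\sigma\le\beta-1$, and (8) follows.

**Case 2: $\beta>(m+1)/2$ and $m\ge4$.** Lemma 6 and $a\ge\beta$ give $\tau_j+1\le2m/\beta$. For $\tau\ge1$ we have $\tau-1\le\frac{\tau+1}2\ln\tau$. Summing over $j\ne i$ gives $\sigma\le(m/\beta)\ln\beta$. Thus (8) follows from
$$\frac{\ln\beta}{\beta-1}\le\frac{m+1}{2m}.$$
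The left side is decreasing in $\beta>1$, so three numerical checks suffice:

* for $m=4$, it is at most $\frac23\ln\frac52<\frac58$;
* for $m=5,6$, it is at most $\frac12\ln3<\frac7{12}$;
* for $m\ge7$, it is at most $\frac13\ln4<\frac12$.

**Case 3: $\beta>(m+1)/2$ and $m\le3$.** The integer $a$ satisfies $(m+1)/2<a\le m$, which forces $a=m$. By Lemma 6, $a_{ji}=m$ for all $j$. Now use (7), the identity $G(d+1)=2G(d)$, and convexity:
$$N\le m\,G\Big(d+\frac1m\Big)=(m+1)G(d)=G(d)+m\big(G(d+1)-G(d)\big)\le G(d+m).$$

This proves the bound in all cases. The tuple $(m\Delta_d,\Delta_d,\dots,\Delta_d)$ has mixed volume $m$, and its sum $(m+d-1)\Delta_d$ has exactly $\binom{m+2d-1}{d}$ lattice points. ∎
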